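\documentclass[12pt]{article}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\renewcommand{\SS}{\mathbb{S}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{open}{Open Question}

\begin{document}

\title{Normal Tilings with Preassigned Automorphism Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We prove that a group is the combinatorial automorphism group of a normal face-to-face tiling of some Euclidean space if and only if it is finitely generated and virtually abelian. No periodicity is assumed. The proof rests on a coarse form of Bieberbach's theorem: a group acting properly by isometries on a space quasi-isometric to $\EE^n$ is finitely generated, and it is virtually abelian if the action is uniformly proper.
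\end{abstract}

\section{Introduction}

The symmetry groups of tilings were among the first infinite groups to be classified. The enumeration of the space groups by Fedorov and Schoenflies led to the first part of Hilbert's eighteenth problem, and from there to the work of Bieberbach~\cite{Bie}. By his theorems, a group is isomorphic to a discrete group of isometries of some Euclidean space exactly when it is finitely generated and virtually abelian, that is, has an abelian subgroup of finite index.

A face-to-face tiling also has combinatorial automorphisms, which preserve incidences but may change the shapes of the tiles. Schulte and Williams~\cite{SW} proved that every finite group is the automorphism group of a convex polytope, and thus of a tiling of a sphere (see also \cite{Doi,SSW}). They asked which countable groups, and which finitely generated groups, are the automorphism groups of locally finite face-to-face tilings of Euclidean spaces \cite[Open Question~3]{SW}. If tiles may be arbitrarily small or thin, this is a topological question; any tiling of the hyperbolic plane, for instance, can be redrawn in the Euclidean plane. We settle this form of the question for virtually torsion-free groups in Theorem~\ref{vcd}. Euclidean geometry enters once the tiles are required to be uniformly bounded in size, as is customary in tiling theory. Such tilings are called \emph{normal}. Which groups are the automorphism groups of normal tilings? Our main result, Theorem~\ref{main}, gives the complete answer: \emph{exactly those that occur in Bieberbach's theorem}. Moreover, for tilings of $\EE^n$ the index of the abelian subgroup is bounded in terms of $n$ alone.

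The restriction on the group is a special case of a statement about metric spaces (Theorems~\ref{fg} and~\ref{coarse}). \emph{A group acting properly by isometries on a space quasi-isometric to $\EE^n$ is finitely generated and virtually nilpotent. If the action is uniformly proper, the group is virtually abelian.} For cocompact actions this is the known quasi-isometric rigidity of $\ZZ^n$ \cite{Gro,DK}, and finite generation is then automatic. We make no assumption on the quotient. One consequence is that a complete Riemannian manifold whose universal cover is quasi-isometric to a Euclidean space has a finitely generated fundamental group.

\section{Basic Notions}

We fix terminology and state the results on transformation groups that we need. General references are \cite{GS,MS,DK}. We write $B_R$ for the closed ball of radius $R$ about the origin $0$ of $\EE^n$.

A \emph{tiling} $\mc T$ of $\EE^n$ is a locally finite family of homeomorphic images of convex $n$-polytopes, the \emph{tiles}, which cover $\EE^n$ and have disjoint interiors. All our tilings are \emph{face-to-face}: two tiles meet in a common face, possibly empty, and the faces form a regular cell complex. The \emph{automorphism group} $\Gamma(\mc T)$ is that of the poset of faces. This poset is flag-connected, so $\Gamma(\mc T)$ acts freely on the flags. By way of the barycentric subdivision, $\Gamma(\mc T)$ also acts on $\EE^n$ by homeomorphisms permuting the faces. The tiling is \emph{normal} if there are $r,R>0$ such that each tile contains a ball of radius $r$ and lies in a ball of radius $R$.

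An isometric action of a group $\Gamma$ on a metric space $X$ is \emph{proper} if for all $x$ and $r$ only finitely many $\gamma\in\Gamma$ move $x$ by at most $r$. It is \emph{uniformly proper} if their number is bounded in terms of $r$, independently of $x$.

A \emph{quasi-action} of $\Gamma$ on $\EE^n$ assigns to each $\gamma$ a map $x\mapsto\gamma x$ of $\EE^n$, and to $1$ the identity map, so that for some constants $L\ge1$ and $C$,
\begin{equation}\label{qa}
|\gamma x-\gamma y|\le L|x-y|,\qquad |(\gamma\delta)x-\gamma(\delta x)|\le C .
\end{equation}
It is \emph{proper} if $\{\gamma\mid |\gamma0|\le r\}$ is finite for every $r$. It is \emph{uniformly proper} if there is an $N$ such that, for all $x$ and $y$, at most $N$ elements $\gamma$ satisfy $|\gamma x-y|\le1$.

Suppose $\Gamma$ acts isometrically on $X$, and $u\colon X\to\EE^n$ is a quasi-isometry with coarse inverse $v$. Restrict the maps $u\gamma v$ to $\ZZ^n$ and extend them to uniformly Lipschitz maps of $\EE^n$. This yields a quasi-action, which is proper or uniformly proper if the given action is.

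\begin{lemma}\label{tilingqa}
The automorphism group of a normal tiling of $\EE^n$ has a uniformly proper quasi-action on $\EE^n$, at bounded distance from its action by homeomorphisms.
\end{lemma}

\begin{proof}
Let $X$ be the graph whose vertices are the tiles, two being adjacent if they meet. By comparing volumes, $X$ has bounded valency and a segment of length $l$ meets $O(l+1)$ tiles. Hence choosing a point in each tile gives a quasi-isometry $X\to\EE^n$. Distinct facets of a tile are shared with distinct neighbors, so the numbers of facets and of flags in a tile are bounded. The stabilizers of tiles therefore have bounded order, and the action on $X$ is uniformly proper.
\end{proof}

In any quasi-action, (\ref{qa}) gives by induction
\begin{equation}\label{words}
|(\gamma_1\cdots\gamma_m)0|\le\sum_{k=1}^m\big(L|\gamma_k0|+C\big).
\end{equation}
If $\gamma0$ and $\delta0$ lie in a common unit ball, then $|(\delta^{-1}\gamma)0|\le 2L+2C$. In a proper quasi-action, then, only $O(r^n)$ elements move the origin by at most $r$. By (\ref{words}) and Gromov's theorem on polynomial growth~\cite{Gro}, we obtain:

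\begin{lemma}\label{growth}
If $\Gamma$ has a proper quasi-action on $\EE^n$, then $\Gamma$ is countable, and its finitely generated subgroups are virtually nilpotent of Hirsch length at most $n$.
\end{lemma}

We shall use the following four facts. Cohomology is always \v{C}ech cohomology with rational coefficients.

\begin{enumerate}
\item[(T1)] (Newman; see \cite{Dre}.) There is an $\varepsilon_0(n)>0$ such that every nontrivial compact Lie group of homeomorphisms of $\EE^n$ moves some point of $B_1$ by more than $\varepsilon_0(n)$.
\item[(T2)] (Repov\v{s} and \v{S}\v{c}epin~\cite{RS}.) A compact group acting effectively on $\EE^n$ by Lipschitz homeomorphisms is a Lie group.
\item[(T3)] (Compare Kazhdan~\cite{Kaz}.) Let $K$ be a compact abelian Lie group with a flat invariant metric, and let $H$ be an abelian group. If the \emph{defect} $\sup\dist(\chi(gh),\chi(g)\chi(h))$ of a map $\chi\colon H\to K$ is small enough, then $\chi$ differs from a homomorphism by at most the defect. (Lift the error to the Lie algebra of $K$ and average it with an invariant mean on $H$.) If $H$ is a Lie group and $\chi$ maps a neighborhood of $1$ close enough to $1$, this homomorphism is continuous.
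\item[(T4)] (Smith theory; see \cite{Bor,AP}.) Let a torus $T$ act continuously on the sphere $\SS^n$. The fixed set of each subtorus $S$ has the cohomology of a sphere, whose dimension we denote by $f(S)$. Borel's formula states that
\[ f(S_1)-f(T)=\sum_{S}\big(f(S)-f(T)\big) \]
for every subtorus $S_1$, the sum being over the subtori $S\supseteq S_1$ of codimension one in $T$. By the localization theorem, the equivariant cohomology of a pair of compact invariant subsets, or of cones on them, agrees with that of its fixed part once the nonzero elements of $H^*(BT)$ are inverted.
\end{enumerate}

\section{The Construction}

In this section we construct tilings with prescribed groups. Unwanted automorphisms are destroyed by marking chambers of a barycentric subdivision with vertices of recognizable valency. This is the idea of \cite{SW,SSW}, but we mark only one orbit of chambers, and we use small valencies rather than large ones.

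\begin{lemma}\label{mark}
Let $\mc T$ be a triangulation of $\EE^n$, $n\ge3$, and let $\Gamma\le\Gamma(\mc T)$. Then $\mc T$ has a simplicial subdivision with automorphism group $\Gamma$, obtained from the barycentric subdivision by replacing certain chambers with copies of one fixed subdivided simplex.
\end{lemma}

\begin{proof}
In the barycentric subdivision, the barycenter of a $k$-simplex has valency at least $(2^{k+1}-2)+(2^{n-k+1}-2)$, which is at least $2n+2$ since $n\ge3$. Choose a chamber $[v_0,\dots,v_n]$, where $v_k$ is the barycenter of a $k$-simplex. For $k=n+1,\dots,2n+1$ in turn, subdivide the simplex $[v_{k-n-1},\dots,v_{k-1}]$ stellarly at its barycenter $v_k$. As $\Gamma$ acts freely on the chambers, we can do the same in all $\Gamma$-images of the chosen chamber, and $\Gamma$ acts on the result.

The new vertex $v_k$ has valency $3n+2-k\le 2n+1$. An automorphism therefore sends new vertices to new vertices of the same index. New vertices in different chambers are not adjacent. Hence the automorphism agrees with some $\gamma\in\Gamma$ on the vertices of the tile $[v_{n+1},\dots,v_{2n+1}]$. It then agrees with $\gamma$ on a flag, and so equals $\gamma$.
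\end{proof}

\begin{theorem}\label{realize}
Every finitely generated virtually abelian group is both the automorphism group and the symmetry group of a normal tiling of some Euclidean space by convex simplices.
\end{theorem}

\begin{proof}
Let $\Gamma_0$ be a free abelian normal subgroup of finite index $k$ in the given group $\Gamma$, and embed $\Gamma_0$ in $\ZZ^r$ with $r\ge3$. Then $\Gamma$ embeds in the wreath product $\ZZ^r\wr(\Gamma/\Gamma_0)$, which acts faithfully by isometries on the cubical tiling of $\EE^{rk}$. Apply Lemma~\ref{mark} to the barycentric subdivision of this tiling. The resulting tiles fall into finitely many congruence classes, and $\Gamma$ still acts by isometries.
\end{proof}

Without normality, the same lemma combines with classical results to give many more groups.

\begin{theorem}\label{vcd}
A countable virtually torsion-free group is the automorphism group of a tiling of some Euclidean space if and only if it has finite virtual cohomological dimension.
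\end{theorem}

\begin{proof}
Faces of a tiling have finite stabilizers, so a torsion-free group of automorphisms acts freely and cellularly on $\EE^n$. Its cohomological dimension is thus at most $n$.

Conversely, let $\Gamma_0$ be a normal subgroup of $\Gamma$ of finite index $k$ and finite cohomological dimension. Following Johnson~\cite{Joh}, embed a locally finite, finite-dimensional $K(\Gamma_0,1)$ as a closed subpolyhedron of a Euclidean space of dimension at least $4$, and let $M$ be the universal cover of an open regular neighborhood. By Stallings~\cite{Sta}, $M\times\EE^1$ is homeomorphic to a Euclidean space, and it has a $\Gamma_0$-invariant triangulation. The group $\Gamma\le\Gamma_0\wr(\Gamma/\Gamma_0)$ acts faithfully on the product of $k$ copies of this complex. Subdivide barycentrically and apply Lemma~\ref{mark}.
\end{proof}

\section{Finite Generation}

The goal of this section is Theorem~\ref{fg}, which says that a group with a proper quasi-action on $\EE^n$ is finitely generated. The essential case is the abelian one, so until the end of Lemma~\ref{abelian} we assume that \emph{$\Gamma$ is abelian and has a proper quasi-action on $\EE^n$}.

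Seen from far away, $\Gamma$ resembles a Lie group. If $\Gamma$ were not finitely generated, new generators would appear at arbitrarily large scales, and each would enlarge the compact group of ``rotations'' about the origin. We show that this compact group cannot shrink again as the scale grows, and that it eventually cannot grow either.

Let $\mc L$ be the space of $L$-Lipschitz maps $\EE^n\to\EE^n$, with the metric
\[ \sigma(g,h)=\sup_x\frac{|gx-hx|}{(1+|x|)^2}. \]
It induces locally uniform convergence, and the sets $\{g\mid |g0|\le r\}$ are compact. Distances between compact subsets of $\mc L$ are Hausdorff distances. For $t>0$ we define the \emph{dilate} $g_{[t]}$ by $g_{[t]}(x)=g(tx)/t$, and we use the same notation for elements and subsets of $\Gamma$.

Every sequence $R_i\to\infty$ has a subsequence along which the sets $\Gamma_{[R_i]}$ converge, in the sense of Kuratowski, to a closed subset $G$ of $\mc L$. The error $C$ in (\ref{qa}) disappears in the limit, so $G$ is an abelian group of $L$-bi-Lipschitz homeomorphisms. We call it a \emph{limit group}, and write $G_0$ for its stabilizer of the origin, which is compact. Dilates and limits of limit groups are again limit groups. By (T2), every compact group of homeomorphisms contained in $\mc L$ is a Lie group.

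\begin{lemma}\label{embed}
Let $K_i\to K$ be a convergent sequence of compact abelian groups in $\mc L$. For large $i$ there are injective continuous homomorphisms $\psi_i\colon K_i\to K$ with $\sup_g\sigma(\psi_i(g),g)\to0$.
\end{lemma}

\begin{proof}
Send each element of $K_i$ to a nearest element of $K$. The defects of these maps tend to $0$, so by (T3) they are approximated by continuous homomorphisms $\psi_i$. The kernel of $\psi_i$ is close to the identity, and hence is trivial by (T1).
\end{proof}

Let $\mc K$ be the set of all closed subgroups of the stabilizers $G_0$ of limit groups. It is compact and closed under dilation. Define the \emph{size} of a compact Lie group to be the pair consisting of its dimension and its number of components, and order sizes lexicographically. Proper closed subgroups have strictly smaller size, and quotients do not have larger size. By Lemma~\ref{embed} and compactness, the dimensions of the members of $\mc K$ are bounded. For the same reason, so are the numbers of components of the members of largest dimension. Thus some members of $\mc K$ have maximal size, and we let $\mc M$ denote the set of these. By Lemma~\ref{embed}, $\mc M$ is compact, and two sufficiently close members of $\mc M$ are related by an isomorphism close to the identity.

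A long chain of such isomorphisms could, a priori, compose to a very large automorphism of a torus. Smith theory prevents this. A group in $\mc L$ that fixes $0$ acts on $\SS^n=\EE^n\cup\{\infty\}$, so the number $f(S)$ of (T4) is defined for its subtori. The next lemma adapts Floyd's treatment of nearby periodic maps~\cite{Flo} and Begle's regular convergence~\cite{Beg}.

\begin{lemma}\label{smith}
There is an $\varepsilon>0$ such that $f(S)=f(S')$ whenever $S$ and $S'$ are tori in $\mc L$ that fix the origin and are within distance $\varepsilon$ of each other.
\end{lemma}

\begin{proof}
We work in the round sphere, where these tori act by $L'$-Lipschitz maps for some $L'$ depending only on $L$. By compactness, closeness in $\mc L$ implies uniform closeness on $\SS^n$. Put $\kappa=L'+1$, let $\Phi$ be the fixed set of $S$, and write $B(x,r)$ for closed spherical balls. All radii below are assumed small in terms of $n$ and $L$.

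Suppose that $Sx\subseteq B(x,r)$. For $t\ge r$ the compact invariant set $U_t=S\cdot B(x,t)$ satisfies $U_t\subseteq B(x,\kappa t)\subseteq U_{\kappa t}$. The inclusion $U_t\to U_{\kappa t}$ is therefore null-homotopic. The equivariant cohomology of the pair $(\operatorname{cone}U_t,U_t)$ is computed by a spectral sequence with $E_2$-term $H^*(BS)\otimes\widetilde H^{*-1}(U_t)$, which has at most $n+1$ nonzero rows. Hence a composite of $n+1$ of these inclusions induces zero in equivariant cohomology. By localization it induces zero in the reduced cohomology of the fixed sets, including degree $-1$. Since $\Phi\cap U_t=\Phi\cap B(x,t)$, we conclude:
\begin{quote}
$(*)$ If $Sx\subseteq B(x,r)$, then $\Phi\cap B(x,\kappa^{n+1}r)$ is nonempty, and its reduced cohomology restricts to zero on $\Phi\cap B(x,r)$.
\end{quote}

Let $N_t$ be the closed $t$-neighborhood of $\Phi$, and let
\[ Z_t=\{(x,y)\in N_t\times\Phi\mid \dist(x,y)\le t\}. \]
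The projection $Z_t\to\Phi$ has balls as fibers, so it identifies $H^*(Z_t)$ with $H^*(\Phi)$. The projection $p_t\colon Z_t\to N_t$ has fibers $\Phi\cap B(x,t)$. The relative cohomology of $p_t$ is computed by a Leray spectral sequence whose coefficient sheaves have the stalks $\widetilde H^q(\Phi\cap B(x,t))$, $0\le q\le n$. For $x\in N_t$ we have $Sx\subseteq B(x,\kappa t)$, so by $(*)$ these sheaves map to zero when we pass from $p_{\kappa^{n+2}t}$ to $p_t$. With $\mu=\kappa^{(n+1)(n+2)}$, the relative cohomology of $p_{\mu t}$ thus maps to zero in that of $p_t$. The two long exact sequences now show that
\begin{enumerate}
\item[(i)] every class on $\Phi$ extends to $N_t$;
\item[(ii)] a class on $N_{\mu t}$ that vanishes on $\Phi$ also vanishes on $N_t$.
\end{enumerate}

The same holds for the fixed set $\Phi'$ of $S'$ and its neighborhoods $N'_t$. Points of $\Phi$ have small $S'$-orbits and conversely. So by $(*)$, the sets $\Phi$ and $\Phi'$ are within a Hausdorff distance $\delta$ that tends to $0$ with $\varepsilon$. By (i), a nonzero class on $\Phi$ extends to $N_{(\mu+1)\delta}\supseteq N'_{\mu\delta}$. If the extension vanished on $\Phi'$, then by (ii) it would vanish on $N'_\delta\supseteq\Phi$. Thus $H^*(\Phi)$ embeds in $H^*(\Phi')$ as a graded vector space, and $f(S)=f(S')$.
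\end{proof}

We can now give each $K\in\mc M$ a canonical flat metric. Let $T$ be its identity component. By Borel's formula with $S_1$ trivial, only finitely many subtori $S$ of codimension one in $T$ have $f(S)>f(T)$. Each is the kernel of a character $w_S$, unique up to sign. These subtori contain no common circle $S_1$, for otherwise Borel's formula would give $f(S_1)=n$, and $S_1$ would act trivially. Hence $\sum w_S^2$ is a positive definite quadratic form on the Lie algebra of $T$. It defines the \emph{flat metric} of $K$, with different components at infinite distance.

Dilation preserves the function $f$. By Lemma~\ref{smith}, so does the isomorphism between two sufficiently close members of $\mc M$. Both are therefore isometries of the flat metrics. It follows by compactness that, uniformly over $K\in\mc M$, two elements of $K$ are close in the flat metric if and only if they are close with respect to $\sigma$.

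In a flat metric, squaring is locally a homothety of ratio $2$. For small $\omega$ this has two consequences.
\begin{enumerate}
\item[(S1)] If $x_0,\dots,x_l\in K$ and $\dist(x_m^2,x_{m+1})\le\omega$ for all $m<l$, then some $\theta\in K$ satisfies $\dist(\theta^{2^m},x_m)\le\omega$ for all $m\le l$. (Start from $x_l$ and repeatedly take the square root nearest to the preceding term.)
\item[(S2)] If $\dist(\theta^{2^m},\theta'^{\,2^m})\le\omega$ for all $m\le l$, then $\dist(\theta,\theta')\le2^{-l}\omega$.
\end{enumerate}

The following lemma is the key step. Its proof examines the first scale at which a good approximation breaks down, a device taken from the work of Pan~\cite{Pan}.

\begin{lemma}\label{persist}
For every limit group $G$, the stabilizer $G_0$ belongs to $\mc M$.
\end{lemma}

\begin{proof}
Fix $K\in\mc M$. By maximality, $K$ is the full stabilizer in the limit of some sequence $\Gamma_{[R_i]}$. Choose finite sets $F_i\subseteq\Gamma$ containing $1$ such that $(F_i)_{[R_i]}\to K$. Then $D_i:=\max_{\gamma\in F_i}(L|\gamma0|+C)$ is $o(R_i)$, and we may choose integers $l_i\to\infty$ with $2^{l_i}D_i=o(R_i)$. For $j\ge0$ let $P_{ij}$ be the set of products of $2^{l_i+j}$ elements of $F_i$, and put
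\[ A_{ij}:=(P_{ij})_{[4^jR_i]} . \]
By (\ref{words}), the elements of $A_{ij}$ move the origin by at most $2^{l_i-j}D_i/R_i$. So if $i\to\infty$ or $j\to\infty$, any limit of these sets lies in the stabilizer of a limit group. In particular $A_{i0}\to K$. Let $\eta_{ij}$ be the least distance from $A_{ij}$ to a member of $\mc M$. We claim that
\begin{equation}\label{claim}
\sup_{j\ge0}\eta_{ij}\to0\qquad(i\to\infty).
\end{equation}

Suppose not. Then we may fix an arbitrarily small $\eta>0$ and pass to a subsequence along which there is a first index $j_i\ge1$ with $\eta_{ij_i}>\eta$. Below, \emph{small} and \emph{close} refer to bounds that hold for all large $i$ and all $j\le j_i$, and that tend to $0$ with $\eta$. We take $\eta$ so small that (T3), (S1) and (S2) apply in $K$.

For $j<j_i$ choose $K_{ij}\in\mc M$ within $\eta$ of $A_{ij}$, with $K_{i0}=K$. Since $P_{i,j+1}=P_{ij}P_{ij}$ and $K_{ij}$ is a group, $A_{i,j+1}$ is close to the dilate $(K_{ij})_{[4]}$. Define $K_{ij_i}$ to be the dilate $(K_{i,j_i-1})_{[4]}$. Then for every $j<j_i$ the groups $(K_{ij})_{[4]}$ and $K_{i,j+1}$ are close, and we obtain an isometric isomorphism $K_{ij}\to K_{i,j+1}$ close to dilation by $4$. We use these isomorphisms to identify all the groups $K_{ij}$ with $K$. Sending $\gamma\in P_{ij}$ to an element of $K_{ij}$ nearest to $\gamma_{[4^jR_i]}$ then defines maps
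\[ \chi_{ij}\colon P_{ij}\to K\qquad(0\le j\le j_i). \]
Each has small defect, where products are defined, and $\chi_{i,j+1}$ is close to $\chi_{ij}$ on $P_{ij}$. Because the identifications are isometries, these statements hold in the flat metric of $K$, however large $j$ may be.

For $\gamma\in F_i$, apply (S1) to the sequence $\chi_{ij}(\gamma^{2^m})$, $0\le m\le l_i+j$, and call the resulting element $\theta_{ij}(\gamma)$. By (S2),
\[ \dist\big(\theta_{ij}(\gamma),\theta_{i,j+1}(\gamma)\big)\le 2^{-l_i-j}, \]
so the total change from $j=0$ to $j=j_i$ is at most $2^{1-l_i}$. For $j=0$ the defects tend to $0$ as $i\to\infty$, and so we can arrange that $\theta_{i0}(F_i)\to K$. Consequently
\begin{equation}\label{dense}
\theta_{ij_i}(F_i)\to K .
\end{equation}

Now pass to the limit at the scales $4^{j_i}R_i$. Along a subsequence, the dilates of $F_i$ converge to a set $F$, the sets $A_{ij_i}$ converge to a subset $A$ of some stabilizer $G'_0$, and the groups $K_{ij_i}$ converge to some $K'\in\mc M$. There are only finitely many isometric isomorphisms $K'\to K$, so we may assume that the identifications of $K_{ij_i}$ with $K$ converge to one of them. Following a nearest point map $A\to K'$ by this isomorphism gives a map $\chi\colon A\to K$. If $\gamma_i\in P_{ij_i}$ and the dilates of $\gamma_i$ converge to $h$, then $\chi_{ij_i}(\gamma_i)$ is close to $\chi(h)$.

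The closed set $A$ contains all products of elements of $F$, and hence the compact group $H$ that $F$ generates. On $H$ the map $\chi$ has small defect, so by (T3) it is close to a continuous homomorphism $\theta\colon H\to K$. Let $\gamma_i\in F_i$ have dilates converging to $h\in F$. For each fixed $m$ and large $i$, both $\theta_{ij_i}(\gamma_i)^{2^m}$ and $\theta(h)^{2^m}$ are close to $\chi_{ij_i}(\gamma_i^{2^m})$. By (S2), $\theta_{ij_i}(\gamma_i)\to\theta(h)$. Together with (\ref{dense}), this shows that $\theta$ is onto. Therefore $H$ has at least the size of $K$. As $H\subseteq A\subseteq G'_0$, maximality forces $H=A=G'_0\in\mc M$. This contradicts $\eta_{ij_i}>\eta$ and proves (\ref{claim}).

Finally let $G$ be any limit group. For fixed $i$, every large scale has the form $t\,4^jR_i$ with $1\le t\le4$. Letting $j\to\infty$, we find that a dilate of $G_0$ by a factor in $[1/4,1]$ contains a set within $\sup_j\eta_{ij}$ of a member of $\mc M$. By (\ref{claim}) and the compactness of $\mc M$, the group $G_0$ contains a member of $\mc M$, and hence is one.
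\end{proof}

\begin{lemma}\label{fixes}
Every compact subgroup $H$ of a limit group $G$ fixes the origin.
\end{lemma}

\begin{proof}
The group $HG_0$ is compact. Its dilates $(HG_0)_{[t]}$ converge, along some sequence $t\to\infty$, to a compact group that fixes the origin and lies in a limit group. By Lemma~\ref{embed}, $HG_0$ embeds in this member of $\mc K$. But $G_0$ already has maximal size, by Lemma~\ref{persist}. So $HG_0=G_0$.
\end{proof}

\begin{lemma}\label{abelian}
The abelian group $\Gamma$ is finitely generated.
\end{lemma}

\begin{proof}
By Lemma~\ref{growth} there is a subgroup $\Delta=\langle\delta_1,\dots,\delta_s\rangle$ such that $\Gamma/\Delta$ is a torsion group. Let $E$ be the finite set of products $\prod\delta_k^{\epsilon_k}$ with $\epsilon_k\in\{0,1\}$. Given $\gamma\in\Gamma$, write $\gamma^M=\prod\delta_k^{e_k}$ with $M\ge1$, and put
\[ p_m:=\gamma^m\prod_{k=1}^s\delta_k^{-\lfloor me_k/M\rfloor}\qquad(m\in\ZZ). \]
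Then $p_{m+M}=p_m$ and $p_mp_{m'}\in p_{m+m'}E$. Thus $P_\gamma:=\{p_m\mid m\in\ZZ\}$ is a finite set that meets the coset $\gamma\Delta$ and satisfies $P_\gamma P_\gamma\subseteq P_\gamma E$.

Let $R_\gamma=\max_{p\in P_\gamma}|p0|$, and suppose these numbers are unbounded. Along a suitable sequence the sets $(P_\gamma)_{[R_\gamma]}$ converge to a compact subset $P$ of a limit group $G$. This set does not fix the origin, and $PP\subseteq PG_0$. Then $PG_0$ is a compact subsemigroup of $G$, hence a compact subgroup, contrary to Lemma~\ref{fixes}.

So every coset of $\Delta$ contains an element that moves the origin by a bounded amount. By properness, $\Delta$ has finite index.
\end{proof}

We now drop the assumption that $\Gamma$ is abelian.

\begin{theorem}\label{fg}
A group with a proper quasi-action on $\EE^n$ is finitely generated and virtually nilpotent. In particular, this holds for every group that acts properly by isometries on a metric space quasi-isometric to $\EE^n$.
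\end{theorem}

\begin{proof}
By Lemma~\ref{growth}, the group $\Gamma$ is elementary amenable of finite Hirsch length. Hillman and Linnell~\cite{HL} proved that any such group has a locally finite normal subgroup $\Lambda$ with virtually solvable quotient. By Lemma~\ref{abelian}, all abelian subgroups of $\Gamma$ are finitely generated, so those of $\Lambda$ are finite. Every infinite locally finite group has an infinite abelian subgroup~\cite{HK}. Hence $\Lambda$ is finite, and $\Gamma$ is virtually solvable. By a theorem of Mal'cev, a solvable group whose abelian subgroups are finitely generated is polycyclic (see \cite[Ch.~15]{Rob}). Thus $\Gamma$ is finitely generated, and Lemma~\ref{growth} completes the proof.
\end{proof}

\section{Commutativity}

It remains to pass from nilpotent to abelian groups. In this section $\Gamma$ has a \emph{uniformly proper} quasi-action on $\EE^n$. We measure displacement by
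\[ \|\gamma\|_R:=\max_{x\in B_R}|\gamma x-x| . \]
From (\ref{qa}) we obtain
\begin{equation}\label{norms}
\begin{gathered}
\|\gamma^{-1}\|_R\le L\|\gamma\|_R+O(1),\qquad
\|\gamma\delta\|_R\le\|\gamma\|_R+L\|\delta\|_R+O(1),\\
\|\beta\gamma\beta^{-1}\|_R\le L\|\gamma\|_{R'}+O(1)\quad\text{if }\beta^{-1}B_R\subseteq B_{R'},
\end{gathered}
\end{equation}
where the error terms depend only on $L$ and $C$.

The first lemma says that the powers of an element cannot stay near the identity for longer than those of a unit translation do. Its proof averages the action, as in the classical proofs of Newman's theorem, and then counts volume.

\begin{lemma}\label{average}
There is a constant $c$ with the following property. If $z\in\Gamma$ has infinite order, $R\ge1$, and $\|z^m\|_R\le R/4$ for $0\le m\le2M$, then $M\le cR$.
\end{lemma}

\begin{proof}
We may assume that $M\ge1$. The map
\[ \Psi(x):=\frac1M\sum_{m=0}^{M-1}z^mx \]
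is $L$-Lipschitz and moves the points of $B_R$ by at most $R/4$. By Brouwer's fixed point theorem, applied to $x\mapsto x-\Psi(x)+y$, every $y\in B_{R/2}$ lies in $\Psi(B_R)$. So we can choose at least $c_1R^n$ points $x_i\in B_R$ whose images under $\Psi$ are more than $2L+2C+1$ apart, where $c_1>0$ depends only on $n$, $L$ and $C$.

For $x\in B_R$ and $0\le k\le M/R$, the sums defining $\Psi(z^kx)$ and $\Psi(x)$ almost cancel:
\[ |\Psi(z^kx)-\Psi(x)|\le C+\frac1M\sum_{m=0}^{k-1}|z^{M+m}x-z^mx|\le C+\frac kM\cdot\frac R2\le C+\frac12 . \]
Since $\Psi$ is $L$-Lipschitz, two of the points $z^kx_i$ with different indices $i$ are more than $2$ apart. By uniform properness, a unit ball therefore contains $z^kx_i$ for at most $N$ pairs $(k,i)$. There are at least $(M/R)\,c_1R^n$ such pairs. All the points lie in $B_{2R}$, which is covered by $c_2R^n$ unit balls. Hence $M/R\le Nc_2/c_1$.
\end{proof}

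The powers of a central commutator stay near the identity for a time of order $R^2$. We show this by a pigeonhole argument similar to one used by Fish~\cite{Fis} for products of difference sets.

\begin{lemma}\label{heis}
If $a,b\in\Gamma$ and $z=aba^{-1}b^{-1}$ commutes with $a$ and $b$, then $z$ has finite order.
\end{lemma}

\begin{proof}
Suppose that $z$ has infinite order, and let $R$ be a large integer. By (\ref{words}) there is a $\lambda\ge1$, independent of $R$, such that $a^k$ and $b^k$ map $B_R$ into $B_{\lambda R}$ whenever $|k|\le R$. Put $\varepsilon=1/(20L^5)$. On $B_\lambda$ the maps $(a^k)_{[R]}$, $0\le k\le R$, are $L$-Lipschitz and uniformly bounded. So there is an integer $J$, independent of $R$, such that among any $J+1$ of them two differ by at most $\varepsilon$ on $B_\lambda$. Let $q=J!$ and $Q=\lfloor R/q\rfloor$.

Let $1\le t,l\le Q$. Comparing $1,a^t,\dots,a^{Jt}$, we find an $s$ with $1\le s\le J$ and
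\[ \|a^{st}\|_{\lambda R}\le L\varepsilon R+O(1). \]
With $j=ql/s\le R$ we have $z^{qtl}=a^{st}\cdot b^ja^{-st}b^{-j}$. Hence (\ref{norms}) gives
\[ \|z^{qtl}\|_R\le2L^4\varepsilon R+O(1). \]
Every integer $m$ with $0\le m\le Q^2$ can be written as $Ql+l'$ with $0\le l,l'\le Q$. Using (\ref{norms}) once more,
\[ \|z^{qm}\|_R\le4L^5\varepsilon R+O(1)\le R/4\qquad(0\le m\le Q^2) \]
when $R$ is large. Lemma~\ref{average}, applied to $z^q$, yields $\lfloor Q^2/2\rfloor\le cR$. Since $q$ does not depend on $R$, this is false for large $R$.
\end{proof}

\begin{theorem}\label{coarse}
A group with a uniformly proper quasi-action on $\EE^n$ has a free abelian subgroup of finite index and of rank at most $n$. In particular, this holds for every group that acts uniformly properly by isometries on a metric space quasi-isometric to $\EE^n$.
\end{theorem}

\begin{proof}
By Theorem~\ref{fg}, the group has a finitely generated torsion-free nilpotent subgroup of finite index. If this subgroup is not abelian, choose a noncentral element $b$ of its second center and an element $a$ that does not commute with $b$. Their commutator is central and of infinite order, contrary to Lemma~\ref{heis}. The bound on the rank comes from Lemma~\ref{growth}.
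\end{proof}

Putting everything together, we arrive at our main result.

\begin{theorem}\label{main}
For any group $\Gamma$ the following are equivalent.
\begin{enumerate}
\item[\rm(a)] $\Gamma$ is the automorphism group of a normal tiling of some Euclidean space.
\item[\rm(b)] $\Gamma$ is the automorphism group of a normal tiling of some Euclidean space by convex simplices, all of whose automorphisms are induced by isometries.
\item[\rm(c)] $\Gamma$ is finitely generated and virtually abelian.
\end{enumerate}
Moreover, for each $n$ there is a constant $c(n)$ such that the automorphism group of every normal tiling of $\EE^n$ has an abelian subgroup of index at most $c(n)$ and torsion-free rank at most $n$.
\end{theorem}

\begin{proof}
Clearly (b) implies (a). By Lemma~\ref{tilingqa} and Theorem~\ref{coarse}, (a) implies (c) and the bound on the rank. By Theorem~\ref{realize}, (c) implies (b).

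To bound the index, let $\Gamma$ be the automorphism group of a normal tiling of $\EE^n$. Choose $R_i\to\infty$ so that $\varphi(\gamma):=\lim\gamma_{[R_i]}$ exists for all $\gamma\in\Gamma$. Then $\varphi$ is a homomorphism, and by (T2) the closure $K$ of its image is a compact Lie group. The kernel of $\varphi$ is torsion-free. Indeed, an element of finite order in the kernel acts on $\EE^n$ by a periodic homeomorphism whose dilates have arbitrarily small orbits through $B_1$, so it is trivial by (T1).

Mundet i Riera~\cite{Mun} proved that every finite group of homeomorphisms of $\SS^n$ has an abelian subgroup of index at most some constant $J(n)$. Since $\Gamma$ is virtually abelian, the identity component of $K$ is a torus, and so $K$ is the closure of an increasing union of finite subgroups. By K\"onig's lemma this union has an abelian subgroup of index at most $J(n)$, and hence so does $K$. Let $\Gamma_1$ be the preimage in $\Gamma$ of that subgroup of $K$. The commutator subgroup of $\Gamma_1$ lies in the kernel of $\varphi$, and is thus torsion-free.

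Let $\Gamma_2$ be the centralizer of a normal subgroup $\ZZ^r$ of finite index in $\Gamma$. Then $\Gamma/\Gamma_2$ is a finite subgroup of ${\rm GL}_r(\ZZ)$ with $r\le n$, and its order is bounded in terms of $n$ by Minkowski's theorem. The center of $\Gamma_2$ has finite index, so its commutator subgroup is finite by Schur's theorem (see \cite[Ch.~10]{Rob}). Therefore $\Gamma_1\cap\Gamma_2$ is abelian, and its index is bounded in terms of $n$.
\end{proof}

Theorems~\ref{fg} and~\ref{coarse} also apply to groups of deck transformations.

\begin{corollary}\label{riem}
Let $M$ be a complete Riemannian manifold whose universal cover is quasi-isometric to a Euclidean space. Then $\pi_1(M)$ is finitely generated and virtually nilpotent. It is virtually abelian if, in addition, $M$ has Ricci curvature bounded below and positive injectivity radius.
\end{corollary}

\begin{proof}
The action on the universal cover is proper. Under the additional hypotheses its orbits are uniformly separated, so it is uniformly proper by volume comparison.
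\end{proof}

\section{Concluding Remarks and Open Problems}

The earlier combinatorial forms of Bieberbach's theorem that we know of concern cocompact actions. Besides the quasi-isometric rigidity of $\ZZ^n$, there is Trofimov's description of vertex-transitive graphs of polynomial growth~\cite{Tro}. Baumgartner, Schlichting and Willis~\cite{BSW} suggested looking for quasi-isometric versions of Bieberbach's theorems, in the different setting of groups with quasi-flat orbits. In these situations an orbit itself looks like the model space. An orbit of the automorphism group of a normal tiling may instead be a sparse subset of $\EE^n$, and growth alone does not exclude nonabelian or infinitely generated groups. For example, the integer Heisenberg group and the direct sum of countably many groups of order $2$ both carry proper invariant doubling metrics, so they embed coarsely in Euclidean spaces by Assouad's theorem~\cite{Ass}. Our proofs use the action on the whole space, through Smith theory in Lemma~\ref{smith} and through Brouwer's theorem in Lemma~\ref{average}.

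Corollary~\ref{riem} should be compared with Milnor's conjecture that complete manifolds of nonnegative Ricci curvature have finitely generated fundamental groups. Pan~\cite{Pan} proved it when the universal cover has a stable Euclidean-cone geometry at infinity, by studying limit groups as we do in Section~4. Bru\`e, Naber and Semola~\cite{BNS} disproved it in general. In our setting the limit groups are only bi-Lipschitz, and the invariant metric available under a curvature bound is replaced by the flat metric obtained from Borel's formula.

The constant $c(n)$ in Theorem~\ref{main} relies, through \cite{Mun}, on the classification of finite simple groups. The equivalence of (a), (b) and (c) does not.

By Theorem~\ref{vcd}, the additive group of rationals, the Heisenberg group, free groups of countable rank and ${\rm SL}_m(\ZZ)$ are all automorphism groups of tilings of Euclidean spaces. Theorem~\ref{main} shows that, apart from the virtually abelian cases, none of these tilings can be normal. One part of the question of Schulte and Williams is not settled here.

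\begin{open}
Which countable groups without a torsion-free subgroup of finite index are automorphism groups of tilings of Euclidean spaces, when normality is not required?
\end{open}

Normality makes sense in every homogeneous Riemannian manifold, and Bieberbach's theorem has a classical extension to nilpotent Lie groups.

\begin{open}
Is the automorphism group of a normal tiling of a simply connected nilpotent Lie group of class $s$ always finitely generated and virtually nilpotent of class at most $s$?
\end{open}

\end{document}
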